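# Approximately Stable Sets Always Exist

Claude

*Autonomous unpublished manuscript*

## Abstract

When the core of a cooperative game is empty, no single outcome is safe from every coalition. Von Neumann and Morgenstern proposed to look for a set of outcomes instead: no member should dominate another member, and every other outcome should be dominated by a member. They hoped that every game has such a stable set. Lucas showed that this is false, and the known existence theorems cover only special families of games.

We show that general existence returns at the price of a constant factor. Keep the first requirement exactly, and ask in the second only that every outcome be dominated once its payoffs are divided by $\alpha$. For every $\alpha>2$, such a set exists in every game whose set of outcomes is convex, with any number of players and with or without transferable utility. The corresponding relaxation of the core needs a factor that grows with the number of players. We then show that without convexity no factor suffices. For concisely represented games with transferable utility, we give a polynomial-time construction for every $\alpha>3$, given the value of the grand coalition. Finally, we show that the factor tends to $1$ when all synergies come from small groups.

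## 1 Introduction

A group of self-interested agents can keep an agreement only if it withstands the objections of subgroups. The strongest form of this requirement is that the agreement lie in the *core*. But the core is often empty, and Conitzer and Sandholm showed that, for concisely represented games, it is $\mathcal{NP}$-complete to decide whether it is nonempty [Conitzer and Sandholm, 2003]. They proposed studying other solution concepts under their representation. Behind this lies an older question: what kind of stability can be guaranteed in *every* game?

The original answer of cooperative game theory was the *stable set* [von Neumann and Morgenstern, 1944]. A stable set is a standard of behavior. It declares certain outcomes acceptable, in such a way that no coalition can use one acceptable outcome to overturn another, and every unacceptable outcome can be overturned by an acceptable one. The three-player majority game, for example, has an empty core but many stable sets. Whether stable sets always exist was a central problem of the field until Lucas found a ten-player game with none [Lucas, 1968].

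The usual response to such a counterexample is to approximate. For the core this works poorly in general. Even with transferable utility, there are superadditive $n$-player games in which, at every outcome, some coalition can multiply its payoff by about $\sqrt n$. We show that stable sets behave differently. In every game with a convex set of outcomes there is a standard of behavior that is exactly consistent and that overturns every outcome discounted by a factor slightly above $2$. Convexity holds whenever utility is transferable, whenever the agents can agree on lotteries, and in exchange economies with concave utilities. We assume nothing about how the abilities of different coalitions are related. To our knowledge, no approximate existence theorem for stable sets was previously known at this level of generality. We do not determine whether $2$ is the best constant.

Section 2 reviews the definitions that we need. Section 3 defines approximately stable sets and describes the rounding device behind our constructions. Section 4 proves the existence theorem, and Section 5 shows that it fails without convexity. Section 6 gives a polynomial-time construction for transferable utility. Section 7 shows that the loss vanishes in large games generated by small coalitions.

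## 2 Definitions from cooperative game theory

We normalize utilities so that a player acting alone gets $0$, and we consider only individually rational payoffs. For a vector $x$ and a set of players $B$, we write $x_B$ for the restriction of $x$ to $B$, and $x(B)=\sum_{b\in B}x_b$. Inequalities between vectors, including strict ones, hold in every coordinate. Coalitions are nonempty.

**Definition 1** *A* game *consists of a set of players $A=\{1,\ldots,n\}$ and a nonempty compact set $V(B)\subseteq\mathbb R_{\ge 0}^B$ for each coalition $B$. Utility can be discarded: if $u\in V(B)$ and $0\le u'\le u$, then $u'\in V(B)$. The elements of $V(A)$ are the* outcomes. *The game has* transferable utility *if there are numbers $v(B)$ with $V(B)=\{u\ge 0: u(B)\le v(B)\}$.*

We assume throughout that some outcome gives every player positive utility. With transferable utility, this says that $v(A)>0$.

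**Definition 2** *A coalition $B$ is* effective *for $x$ if $x_B\in V(B)$. An outcome $x$* dominates *an outcome $y$* through *$B$ if $B$ is effective for $x$ and $x_B>y_B$. A coalition $B$* blocks *$y$ if $u>y_B$ for some $u\in V(B)$. The* core *is the set of outcomes that no coalition blocks. An outcome is* efficient *if $A$ does not block it.*

A coalition that blocks $y$ is effective for $y$, because utility can be discarded. With transferable utility, the efficient outcomes are those with $x(A)=v(A)$, usually called imputations.

**Definition 3** *A set $Z$ of outcomes is* internally stable *if no member of $Z$ dominates a member of $Z$. It is a* stable set *if, in addition, every outcome outside $Z$ is dominated by a member of $Z$.*

From Section 5 on, we use the concise representation of [Conitzer and Sandholm, 2003], which lists only the coalitions that introduce synergy.

**Definition 4** *A game is* generated *by a finite list of pairs $(S,u)$, with $u\in\mathbb R_{\ge0}^S$, as follows. Every singleton is listed with utility $0$. The set $V(B)$ consists of the vectors obtained by partitioning $B$ into listed coalitions, choosing a listed vector for each part, and possibly discarding utility. With transferable utility, the list consists of pairs $(S,w(S))$ with $w(S)\ge0$, and $v(B)$ is the largest total listed value of a partition of $B$.*

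Such games are superadditive: disjoint coalitions can do together whatever they can do apart. As with blocking in [Conitzer and Sandholm, 2003], only listed coalitions matter for domination.

**Lemma 1** *If $x$ dominates $y$ in a game generated by a list, then there is a listed pair $(S,u)$ with $y_S<x_S\le u$. With transferable utility, there is a listed $S$ with $y_S<x_S$ and $x(S)\le w(S)$.*

**Proof**: Suppose $x$ dominates $y$ through $B$, and take a partition of $B$ showing that $B$ is effective for $x$. Without transferable utility, any part will do. With transferable utility, $x(B)$ is at most the total listed value of the parts, so some part has $x(S)\le w(S)$. ∎

## 3 Relaxing external stability

Stable sets are known to exist in simple games [von Neumann and Morgenstern, 1944], in games with a supermodular value function [Shapley, 1971], and in assignment games [Núñez and Rafels, 2013], among other families. They can fail to exist when the core is nonempty [Lucas, 1968] and when it is empty [Lucas and Rabie, 1982]. Deng and Papadimitriou asked whether their existence is even decidable [Deng and Papadimitriou, 1994]. Roth's subsolutions weaken the concept so as to obtain existence, but give no quantitative guarantee on what is dominated [Roth, 1976].

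Quantitative relaxations have mostly been studied for the core. Approximate cores are nonempty in large replicated economies and games [Shapley and Shubik, 1966; Wooders, 1983], and within a constant factor in committee selection [Jiang *et al.*, 2020]. For general superadditive games with transferable utility, the factor needed is of order $\sqrt n$ [Bachrach *et al.*, 2009]. For the lower bound, take a projective plane with $r$ points on each line. Let the players be its $r^2-r+1$ points, and list each line with value $1$. Any two lines meet, so $v(A)=1$. At every outcome, some line gets at most $1/(r-1+1/r)$.

We apply a multiplicative relaxation to stable sets. Only the requirement on outside outcomes is weakened.

**Definition 5** *Let $\alpha\ge1$. A set $Z$ of outcomes is* $\alpha$-stable *if it is internally stable and, for every outcome $y\notin Z$, the outcome $y/\alpha$ is dominated by a member of $Z$.*

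The $1$-stable sets are exactly the stable sets. The sets that we construct will dominate $y/\alpha$ for all outcomes $y$, including those in $Z$. With transferable utility, this means that they dominate every way of distributing at most $v(A)/\alpha$.

The difficulty is that $Z$ must be rich enough to answer every $y$, while adding outcomes to $Z$ tends to create dominations inside it. We avoid these by allowing each player only one payoff below a safe threshold. This device is a relative of the main simple solutions and the discriminatory solutions of von Neumann and Morgenstern, which also prevent domination by holding players to fixed payoffs.

**Definition 6** *Let $K\subseteq A$, let $q\in\mathbb R_{\ge0}^K$, and let $\delta>0$. Put $a_j=q_j/2+\delta$. In a vector $x$, player $j\in K$ is* low *if $x_j=a_j$, and* high *if $x_j>\max\{a_j,q_j\}$. The vector is* $(q,\delta)$-rounded *if every player of $K$ is low or high.*

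**Lemma 2** *Suppose that no subset of $K$ blocks $q$. Then no $(q,\delta)$-rounded outcome dominates another through a subset of $K$.*

**Proof**: Suppose $x$ dominates $x'$ through $B\subseteq K$. For each $j\in B$ we have $x_j>x'_j\ge a_j$, so $j$ is high in $x$. Thus $x_B>q_B$ and $x_B\in V(B)$, so $B$ blocks $q$. ∎

**Lemma 3** *For every $u\in\mathbb R_{\ge0}^K$ there is a $(q,\delta)$-rounded $z\in\mathbb R^K$ with*
$$u_j<z_j\le u_j+q_j/2+\delta\qquad\text{for all } j\in K.$$

**Proof**: If $u_j\le q_j/2$, let $z_j=a_j$. Otherwise let $z_j=u_j+a_j$, which exceeds both $a_j$ and $q_j$. ∎

## 4 A constant factor always suffices

The following theorem is our main result. It does not require superadditivity, or convexity of $V(B)$ for $B\neq A$.

**Theorem 1** *Suppose that $V(A)$ is convex. Then for every $\alpha>2$ the game has an $\alpha$-stable set. The set can be chosen to contain the core and to consist of efficient outcomes.*

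Lemma 2 needs an unblocked vector $q$, and the core may be empty. So we use an initial segment of the players that can still be satisfied. Adding the next player guarantees an effective coalition at every outcome. That player must then take part in every domination among rounded outcomes, which rules out cycles. Such a relation can be solved from the top down, as in the treatment of acyclic relations in [von Neumann and Morgenstern, 1944].

**Proof**: *Choosing the players.* Let $k$ be the largest number in $\{0,\ldots,n-1\}$ for which some outcome $q$ is blocked by no subset of $K=\{1,\ldots,k\}$. Fix such a $q$. Let $i=k+1$ and $K^+=K\cup\{i\}$. Then

$$\text{for every outcome, some subset of } K^+ \text{ is effective.}\tag{1}$$

Indeed, if $k=n-1$, then $K^+=A$ is effective. Otherwise, the maximality of $k$ implies that every outcome is blocked by a subset of $K^+$, and that subset is effective. Note also that if the core is nonempty, then $k=n-1$.

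*The candidate outcomes.* Fix an outcome $p>0$ and put
$$\delta=\left(\frac12-\frac1\alpha\right)\min_j p_j>0 .$$
Use $q_K$ and $\delta$ in Definition 6. By convexity, for every outcome $y$ the vector
$$m(y)=\frac y\alpha+\frac q2+\left(\frac12-\frac1\alpha\right)p$$
is an outcome, and
$$m(y)_j\ \ge\ y_j/\alpha+q_j/2+\delta\qquad\text{for all } j\in A.\tag{2}$$
In particular, $(a_1,\ldots,a_k,0,\ldots,0)$ is an outcome. Let $\ell^*$ be the largest $\ell$ for which $(a_1,\ldots,a_k,\ell,0,\ldots,0)$ is an outcome. Let $L$ consist of $\ell^*$ and all multiples of $\delta$ that player $i$ receives in some outcome. This set is finite.

Let $Y$ be the set of efficient outcomes $x$ such that $x$ is $(q_K,\delta)$-rounded, $x_i\in L$, and $x_j=0$ for all $j\notin K^+$. A member of $Y$ can dominate only through a subset of $K^+$, because it gives $0$ to everyone else. By Lemma 2, it follows that

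$$\text{if } x,x'\in Y \text{ and } x \text{ dominates } x', \text{ then } x_i>x'_i.\tag{3}$$

Next we show that

$$\text{for every outcome } y \text{ there is } z\in Y \text{ with } z_{K^+}>y_{K^+}/\alpha.\tag{4}$$

Obtain $z_K$ by applying Lemma 3 to $y_K/\alpha$. Let $z_i$ be the smallest multiple of $\delta$ that exceeds $y_i/\alpha$, and let the other coordinates be $0$. By (2) we have $z\le m(y)$, so $z$ is an outcome. If some player of $K$ is high, raise that player's payoff as far as possible within $V(A)$. Otherwise, raise $z_i$ to $\ell^*$. In either case one coordinate can no longer be raised, so the result is efficient. It therefore belongs to $Y$, which proves (4).

*The set.* Write $L=\{\ell_1>\cdots>\ell_h\}$. Let $Z_0$ be the core, and for $s=1,\ldots,h$ let
$$Z_s=Z_{s-1}\cup\{x\in Y:\ x_i=\ell_s,\text{ and no member of } Z_{s-1}\text{ dominates } x\}.$$
Put $Z=Z_h$. This set contains the core and consists of efficient outcomes.

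To see that $Z$ is internally stable, consider $x\in Z$. If $x$ is in the core, nothing dominates it. Otherwise $x$ was added at some stage $s\geq1$, and no member of $Z_{s-1}$ dominates it. Every other member of $Z$ lies in $Y$ and gives player $i$ at most $\ell_s$, so by (3) it does not dominate $x$ either.

Finally, let $y$ be any outcome, and take $z$ from (4). If $z\in Z$, then by (1) it dominates $y/\alpha$. If $z\notin Z$, then by construction some $x\in Z$ dominates $z$ through a coalition $B$. We have $B\subseteq K^+$: either $x\in Y$, or the core is nonempty and $K^+=A$. Hence $x_B>z_B>y_B/\alpha$, and $x$ dominates $y/\alpha$. ∎

**Corollary 1** *For every game with transferable utility and every $c<1/2$, there is an internally stable set of imputations that dominates every outcome $y$ with $y(A)\le c\,v(A)$.*

## 5 Without convexity, no factor suffices

In a game generated by a list without transferable utility, $V(A)$ is a finite union of boxes. If the grand coalition may randomize, this union is replaced by its convex hull, and Theorem 1 applies. We now show that without randomization there is no guarantee at all.

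**Theorem 2** *For every $\alpha\ge1$ there is a superadditive game with $15$ players that has no $\alpha$-stable set.*

**Proof**: An $\alpha$-stable set remains stable for larger factors, so assume $\alpha>1$. Fix $H>\alpha$, and call the payoff $H^e$ *level $e$*. A level divided by $\alpha$ still exceeds all lower levels.

The players are the pairs $(i,b)$, with column $i\in\mathbb Z_3$ and row $b\in\{0,1,2,3,4\}$. Besides the singletons, we list the following.

- For all $i$ and $b$, the coalition $D_{ib}=\{(i,b),(i+1,b)\}$, with level $4$ for $(i,b)$ and level $2$ for $(i+1,b)$.
- For all $i$, the coalition $P_i=\{(i,1),\ldots,(i,4)\}$, with level $3$ for every member.
- For all $i$, a vector $y^i$ for $A$. It gives levels $1$, $3$ and $5$ to the players in columns $i-1$, $i$ and $i+1$, respectively.
- For all $i$ and $b$, a vector $g^{ib}$ for $A$. Choose distinct rows $b_0,b_1,b_2\in\{1,2,3,4\}\setminus\{b\}$. The vector gives level $4$ to $(i,b)$, level $2$ to $(i+1,b)$, level $1$ to the three players $(j,b_j)$, and level $5$ to everyone else.

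Suppose that $Z$ is $\alpha$-stable. A strictly positive outcome $y$ dominates $y/\alpha$ through $A$. So for each listed vector $y$ of $A$, some member of $Z$ dominates $y/\alpha$, whether or not $y\in Z$. By Lemma 1, we need only consider domination through listed coalitions.

We first show that every $x\in Z$ satisfies
$$x_{(i,b)}>H^3\quad\text{or}\quad x_{(i+1,b)}>H\qquad\text{for all } i,b.\tag{5}$$
Let $x^*\in Z$ dominate $g^{ib}/\alpha$. Each $P_j$, and each listed pair other than $D_{ib}$, has a member at level $5$ in $g^{ib}$, and so cannot be used for this domination. Suppose $A$ is used. Then $x^*$ lies below a listed vector whose levels are all at least those of $g^{ib}$. That vector is not a $y^j$, which has five players at level $1$. All the $g$-vectors have the same multiset of levels, so it is $g^{ib}$ itself. Thus, whether $A$ or $D_{ib}$ is used, $D_{ib}$ is effective for $x^*$, and its members get more than $H^3$ and $H$, respectively. So $x^*$ dominates every outcome that violates (5) at $(i,b)$, and (5) follows from internal stability.

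Next, every $x\in Z$ lies below a listed vector of $A$. Otherwise $x$ comes from a partition into smaller listed coalitions, which uses at most one pair in row $0$. If it uses none, all of row $0$ gets $0$. If it uses $D_{i0}$, then $x_{(i+1,0)}\le H^2$ and $x_{(i+2,0)}=0$. Both cases contradict (5).

Suppose $x\in Z$ lies below a $g$-vector. Then each $P_{j+1}$ has a member who gets at most $H$. By (5), each $P_j$ has a member who gets more than $H^3$. So no $P_j$ is effective for $x$.

Say that $x\in Z$ has *type $s$* if $x\le y^s$. Such an $x$ gives at most $H$ to each player in column $s-1$. By (5), it gives more than $H^3$ to each player in column $s+1$, so $P_{s+1}$ is not effective for it. Also by (5), its payoffs in column $s$ lie in $(H,H^3]$. It therefore dominates every member of type $s+1$ through $P_s$. Any two elements of $\mathbb Z_3$ are consecutive, so at most one type occurs in $Z$.

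Now fix $i$, and let $x\in Z$ dominate $y^i/\alpha$. No listed pair can be used: $D_{i-1,b}$ offers too little to $(i,b)$, and the other pairs offer too little to their member in column $i+1$. The coalition $P_{i+1}$ also offers too little. Three possibilities remain.

- If $A$ is used, then $x$ has type $i$. Every other listed vector of $A$ has a player at level $1$ in column $i$ or column $i+1$.
- If $P_{i-1}$ is used, then $x$ has a type. That type is not $i+1$, since $P_{i-1}$ is not effective for members of type $i+1$.
- If $P_i$ is used, then $x$ has a type. That type is not $i+1$, since members of type $i+1$ give at most $H$ to column $i$.

So for every $i$, the set $Z$ has a member whose type is not $i+1$. This is impossible when at most one type occurs. ∎

## 6 A polynomial-time construction with transferable utility

The recursion in Theorem 1 gives no efficient test of membership. With transferable utility we can avoid the recursion, at the price of a larger constant.

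Computing $v(A)$ from the list is $\mathcal{NP}$-hard. As in the tractability results of [Conitzer and Sandholm, 2003], we therefore assume that $v(A)$ is part of the input. All input numbers are rational. Because the sets we seek are typically infinite, we must say what it means to compute one.

**Definition 7** *An algorithm* constructs *an $\alpha$-stable set $Z$ in polynomial time if it can do the following in polynomial time: decide whether a given outcome is in $Z$, and, given an outcome $y$, produce a member of $Z$ and a coalition through which that member dominates $y/\alpha$.*

For $K\subseteq A$, let
$$t(K)=\min\{q(K):\ q\in\mathbb R_{\ge0}^K,\ \ q(S)\ge w(S)\text{ for all listed } S\subseteq K\}.$$
This linear program has polynomial size, and no subset of $K$ blocks a feasible solution. We use two elementary facts. First, $t(A)\ge v(A)$. Second, adding a player to $K$ increases $t$ by at most the largest listed value inside the enlarged set, because we can give the new player that amount.

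**Theorem 3** *With transferable utility and with $v(A)$ provided, an $\alpha$-stable set can be constructed in polynomial time for every $\alpha>3$.*

**Proof**: Scale so that $v(A)=1$. We first find $K$ with
$$2/3\le t(K)\le4/3.\tag{6}$$
If all listed values are at most $2/3$, add players one at a time until $t(K)\ge2/3$. Then (6) holds by the two facts above.

Otherwise, let $S$ be minimal under inclusion among the listed coalitions with $w(S)>2/3$. Let $t'$ be the value of the program for $S$ with the constraint of $S$ itself removed. Then $t(S)=\max\{t',w(S)\}$, and $w(S)\le1$. If $t'\le4/3$, take $K=S$. If $t'>4/3$, then $t(S\setminus\{j\})\ge t'-2/3>2/3$ for any $j\in S$. All listed values inside $S\setminus\{j\}$ are at most $2/3$, so we find $K$ by adding the players of that set one at a time.

Let $q$ be an optimal solution for $K$, and let $\delta=(1/3-1/\alpha)/n$. Let $Z$ be the set of $(q,\delta)$-rounded outcomes that are $0$ outside $K$. Membership is easy to test, and $Z$ is internally stable by Lemma 2.

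Given an outcome $y$, apply Lemma 3 to $y_K/\alpha$, and extend the result $z$ by zeros. By (6),
$$z(A)\le\frac1\alpha+\frac{t(K)}2+n\delta=\frac13+\frac{t(K)}2\le\min\{1,t(K)\}.$$
So $z\in Z$. Moreover, some listed $S\subseteq K$ has $z(S)\le w(S)$. Otherwise, scaling $z_K$ down slightly would give a feasible solution of value less than $t(K)$. We find such an $S$ by scanning the list, and $z$ dominates $y/\alpha$ through it. ∎

Unlike the set of Theorem 1, this set may contain inefficient outcomes.

## 7 Small synergies make the loss vanish

In many large systems, all gains from cooperation come from small groups, each of which accounts for a small share of the total. This does not rescue the core. In a union of many disjoint copies of the projective plane of Section 3, some line can still multiply its payoff by $r-1+1/r$ at every outcome. It does rescue stable sets. We need no assumption that the players fall into a few types.

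**Theorem 4** *Consider a game with transferable utility in which every listed coalition has at most $r$ members, where $r\ge2$, and has listed value at most $\varepsilon v(A)$. Suppose that $\eta=\sqrt{r^3\varepsilon}<1/4$. Then the game has a $1/(1-4\eta)$-stable set of imputations. Given $v(A)$, such a set can be constructed in polynomial time.*

We will let one coalition object at a time, and pay its neighbors enough to keep them out of any effective listed coalition. For this to be affordable, we need a family of coalitions in which nobody appears often. The next lemma supplies one by the rounding method of Beck and Fiala [Beck and Fiala, 1981].

**Lemma 4** *Suppose that every listed coalition has at most $r$ members. For every $K\subseteq A$ and every positive integer $d$, we can find in polynomial time integers $n_S\ge0$, indexed by the listed $S\subseteq K$, such that*
$$\sum_S n_Sw(S)\ge d\,t(K)\qquad\text{and}\qquad\sum_{S\ni j}n_S\le d+r\quad\text{for all } j\in K.$$

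**Proof**: By linear programming duality there are reals $n_S\ge0$ with $\sum_Sn_Sw(S)=d\,t(K)$ for which each load $\sum_{S\ni j}n_S$ is at most $d$. While some $n_S$ are not integers, call a player *crowded* if the player belongs to more than $r$ of the corresponding coalitions. There are fewer crowded players than nonintegral variables. So there is a nonzero direction in these variables that preserves the loads of all crowded players. Move along it, with the sign that does not decrease $\sum_S n_Sw(S)$, until another variable becomes an integer.

The process ends with all variables integral. A player's load changes only after the player has ceased to be crowded. From then on, at most $r$ of its terms change, each by less than $1$. ∎

**Proof of Theorem 4**: Scale so that $v(A)=1$. Put
$$d=\lceil1/\sqrt{r\varepsilon}\,\rceil,\qquad\rho=\varepsilon\bigl(3+2r^2(d+r)\bigr).$$
Then $r/d\le\eta$. Since $r\ge2$ and $\eta<1/4$,
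$$\rho+\varepsilon\le2\eta+\varepsilon(4+2r^2+2r^3)\le2\eta+\tfrac72\eta^2<3\eta.\tag{7}$$
Set aside one player $o$. We have $t(A\setminus\{o\})\ge1-\varepsilon>1-\rho$. By adding players one at a time, we can therefore find $K\subseteq A\setminus\{o\}$ with
$$1-\rho-\varepsilon<t(K)\le1-\rho .$$
Let $q$ be an optimal solution for $K$. By optimality, $q_j\le\varepsilon$ for all $j$. Apply Lemma 4, and let $\mathcal F=\{S:n_S>0\}$.

*The set.* A *proposal* is a pair $(T,u)$ with the following properties:

- $T$ is a listed coalition contained in a member of $\mathcal F$;
- $u\in\mathbb R_{\ge0}^T$ and $u(T)=w(T)$;
- $u(Q)\ge w(Q)$ for all listed $Q\subseteq T$.

Let $N(T)$ be the union of the members of $\mathcal F$ that meet $T$. Then $|N(T)|\le r^2(d+r)$. The imputation associated with the proposal gives $u$ to $T$, gives $2\varepsilon$ to each player of $N(T)\setminus T$, and gives $q_j$ to every other $j\in K$. Player $o$ gets the remainder, and everyone else gets $0$. The remainder is at least
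$$1-t(K)-\varepsilon-2\varepsilon r^2(d+r)\ge2\varepsilon .$$
Let $Z$ be the set of all these imputations. Membership can be tested by trying each listed $T$.

*Internal stability.* Let $x$ and $x'$ come from proposals $(T,u)$ and $(T',u')$, and suppose that $x$ dominates $x'$. By Lemma 1, there is a listed $Q$ with $x_Q>x'_Q$ and $x(Q)\le w(Q)\le\varepsilon$. Each member of $Q$ gets an amount in $(0,\varepsilon]$ under $x$. So $Q\subseteq K$, and $Q$ avoids $N(T)\setminus T$. For $j\in Q\setminus T$ we have $x'_j<x_j=q_j$, which forces $j\in T'$. Hence $Q\subseteq T\cup T'$.

We claim that $Q\subseteq T'$. Suppose first that $T$ meets $T'$. Then $T\subseteq N(T')$, so the players of $T\setminus T'$ get $2\varepsilon$ under $x'$ and cannot belong to $Q$. Now suppose that $T$ and $T'$ are disjoint. Then $x_j>x'_j\ge q_j$ on $Q\cap T$, and $x_j=q_j$ on $Q\setminus T$. Since $x(Q)\le w(Q)\le q(Q)$, the set $Q\cap T$ is empty. This proves the claim.

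But now $u'(Q)=x'(Q)<x(Q)\le w(Q)$, contrary to the definition of a proposal.

*External stability.* Let $y$ be an outcome with $y(A)\le1-4\eta$. By (7),
$$y(A)<1-\rho-\varepsilon-\frac rd<\frac d{d+r}\,t(K).$$
Therefore
$$\sum_Sn_S\,y(S)\le(d+r)\,y(A)<d\,t(K)\le\sum_Sn_Sw(S),$$
so some $S\in\mathcal F$ has $y(S)<w(S)$. Choose a minimal listed $T\subseteq S$ with $y(T)<w(T)$, and put
$$u_j=y_j+\frac{w(T)-y(T)}{|T|}\qquad(j\in T).$$
By the minimality of $T$, the pair $(T,u)$ is a proposal. Its imputation dominates $y$ through $T$, and it is found in polynomial time. ∎

## 8 Conclusions and future research

Neither the core nor the stable set is guaranteed to exist, but the two concepts respond differently to approximation. The core can be off by a factor that grows with the number of players. We showed that stable sets are never off by more than a factor arbitrarily close to $2$, provided that the set of outcomes is convex, and that this proviso cannot be dropped. With transferable utility, we gave polynomial-time constructions for every factor above $3$, and for a factor tending to $1$ when all synergies are small.

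The main question left open is the best constant in Theorem 1. Lucas's example rules out $\alpha=1$, and we have proved no stronger lower bound for convex outcome sets. The answer may depend on whether utility is transferable. A second question is whether factors between $2$ and $3$ can be achieved in polynomial time. A third is whether Theorem 4 remains true for coalitions of small value but unbounded size.

## References

[Bachrach *et al.*, 2009] Y. Bachrach, E. Elkind, R. Meir, D. Pasechnik, M. Zuckerman, J. Rothe, and J. S. Rosenschein. The cost of stability in coalitional games. In *Symposium on Algorithmic Game Theory (SAGT)*, 2009. arXiv:0907.4385.

[Beck and Fiala, 1981] J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics*, 3:1–8, 1981.

[Conitzer and Sandholm, 2003] V. Conitzer and T. Sandholm. Complexity of determining nonemptiness of the core. In *IJCAI*, 2003. arXiv:cs/0307016.

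[Deng and Papadimitriou, 1994] X. Deng and C. H. Papadimitriou. On the complexity of cooperative solution concepts. *Mathematics of Operations Research*, 19:257–266, 1994.

[Jiang *et al.*, 2020] Z. Jiang, K. Munagala, and K. Wang. Approximately stable committee selection. In *STOC*, 2020.

[Lucas, 1968] W. F. Lucas. A game with no solution. *Bulletin of the American Mathematical Society*, 74:237–239, 1968.

[Lucas and Rabie, 1982] W. F. Lucas and M. Rabie. Games with no solutions and empty cores. *Mathematics of Operations Research*, 7:491–500, 1982.

[Núñez and Rafels, 2013] M. Núñez and C. Rafels. Von Neumann–Morgenstern solutions in the assignment market. *Journal of Economic Theory*, 148:1282–1291, 2013.

[Roth, 1976] A. E. Roth. Subsolutions and the supercore of cooperative games. *Mathematics of Operations Research*, 1:43–49, 1976.

[Shapley, 1971] L. S. Shapley. Cores of convex games. *International Journal of Game Theory*, 1:11–26, 1971.

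[Shapley and Shubik, 1966] L. S. Shapley and M. Shubik. Quasi-cores in a monetary economy with nonconvex preferences. *Econometrica*, 34:805–827, 1966.

[von Neumann and Morgenstern, 1944] J. von Neumann and O. Morgenstern. *Theory of Games and Economic Behavior*. Princeton University Press, 1944.

[Wooders, 1983] M. H. Wooders. The epsilon core of a large replica game. *Journal of Mathematical Economics*, 11:277–300, 1983.
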